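\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\rs}{\mathtt{RS}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{oq}{Open Question}

\title{Simpler Proofs for Linear Size Distance Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{distance preserver} of an $n$-node graph is a subgraph that retains the exact distances between $p$ specified node pairs.
We give shorter, self-contained proofs of Bodwin's three results on the size of these subgraphs:
\begin{enumerate}
\item In directed weighted graphs, $2n+n^{2/3}p$ edges suffice.
The proof is one rerouting step and one count, with no tiebreaking scheme.
\item In undirected unweighted graphs, $p+12n^2/\rs(n)$ edges suffice, where $\rs$ is the Ruzsa--Szemer\'edi function.
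The same rerouting step replaces the construction of lazy trees.
\item Preserving all distances among $\sigma$ nodes can take $\omega(\sigma^2)$ edges.
Our more direct constructions also widen the range of this bound, from $\sigma$ below $n^{2/3}$ to $\sigma=o(n)$ with weights, and to $\sigma\le n^{1-c}$ for any fixed $c>0$ without them.
\end{enumerate}
\end{abstract}

\section{Introduction}

This paper concerns \emph{distance preservers}, which were introduced by Coppersmith and Elkin \cite{CE06} and are now a standard component of spanner and distance oracle constructions (see the survey \cite{ABS20}).

\begin{definition}[Distance Preservers \cite{CE06}]
Let $G=(V,E)$ be a graph and let $P\subseteq V\times V$ be a set of \emph{demand pairs}.
A \emph{distance preserver} is a subgraph $H$ in which every demand pair has the same distance as in $G$.
If $P=S\times S$, we call $H$ a \emph{subset preserver} and the nodes of $S$ \emph{terminals}.
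\end{definition}

Write $n=|V|$, $p=|P|$ and $\sigma=|S|$.
A path can force $\Omega(n)$ edges and a clique can force $\Omega(p)$, so the best general outcome is a preserver of \emph{linear size} $O(n+p)$.
Bodwin \cite{Bod21} proved two upper bounds that attain linear size, and lower bounds that rule it out for subset preservers.
Our first goal is a simpler proof of his leading theorem, the bound $O(n+n^{2/3}p)$ for directed weighted graphs.
We then treat the other theorems of that paper.

\subsection{Prior Work}

We know of three routes to the bound $O(n+n^{2/3}p)$.
\begin{itemize}
\item The original proof \cite{Bod21}, repeated in \cite{ABS20}, is the simplest of them.
It perturbs the weights to obtain a \emph{consistent tiebreaking scheme} and bounds the number of \emph{branching triples} by comparing three paths.
This gives $O(n)$ edges for $p=O(n^{1/3})$, and larger demand sets are split into batches.
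\item Bodwin, Hoppenworth, and Trabelsi \cite{BHT23} recast this argument as a reduction to path systems without $2$-bridges.
They also show that the bound is tight for such systems when $p\le n^{2/3}$.
\item Hoppenworth, Xu, and Xu \cite{HXX25} derive it from the undirected bound of \cite{CE06}, by reductions that pass through consistent paths and acyclic graphs.
\end{itemize}
For undirected unweighted graphs, \cite{Bod21} needs a second kind of tiebreaking, \emph{lazy trees}, built by an iterative procedure with its own termination argument.
Its lower bounds use the \emph{obstacle product}, which substitutes one system of unique shortest paths into the nodes of another.

We work with an edge-minimal preserver, and charge each edge to a demand pair that cannot do without it.
This device is not ours.
It appears in work of Bodwin and Vassilevska Williams \cite{BV21} and of Chen, Chen, Tan, and Yang \cite{CCTY26} on undirected unweighted preservers.
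The closest argument is that of Abboud and Bodwin \cite[Claim 1]{AB18}, who combine it with rerouting to bound reachability preservers.
Our observation is that this device makes both tiebreaking constructions of \cite{Bod21} unnecessary.

\subsection{Our Results}

We begin with Theorem 1 of \cite{Bod21}, with explicit constants.
Weights may be arbitrary reals, provided there is no negative cycle.

\begin{theorem}\label{thm:dw}
Every set of $p$ demand pairs in an $n$-node directed weighted graph has a distance preserver with at most $2n+n^{2/3}p$ edges.
\end{theorem}

The only fact about shortest paths that the proof needs is that two nodes share at most two of the demand pairs charged for their incoming edges.
The tiebreaking scheme, the perturbation, the three-path comparison, and the batching all disappear.
We do keep Bodwin's count of triples, which here becomes the one-line count of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST54}.

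Next is Theorem 2 of \cite{Bod21}.

\begin{definition}[Ruzsa--Szemer\'edi Function]
A matching in a graph is \emph{induced} if no other edge joins two of its nodes.
We write $n^2/\rs(n)$ for the largest number of edges in an $n$-node graph whose edges can be partitioned into at most $n$ induced matchings.
\end{definition}

\begin{theorem}\label{thm:uu}
Every set of $p$ demand pairs in an $n$-node undirected unweighted graph has a distance preserver with at most $p+12n^2/\rs(n)$ edges.
\end{theorem}

Finally we turn to subset preservers.
Theorem 3 of \cite{Bod21} is a weighted lower bound of $\Omega(n^{2/3}\sigma)$ for $\sigma=O(n^{2/3})$.
A straight-line drawing of a complete bipartite graph gives more.

\begin{theorem}\label{thm:wlb}
For $2\le\sigma\le n$, some $n$-node undirected weighted graph has $\sigma$ terminals whose subset preservers all have $\Omega(n^{2/3}\sigma^{4/3})$ edges.
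This is $\omega(\sigma^2)$ whenever $\sigma=o(n)$.
\end{theorem}

Without weights, Theorem 4 of \cite{Bod21} gives $\omega(\sigma^2)$ edges for $\sigma\le n^{2/3-o(1)}$.
Drawing the bipartite graph in high dimension again gives more.

\begin{theorem}\label{thm:ulb}
Fix $c>0$.
For $2\le\sigma\le n^{1-c}$, some $n$-node undirected unweighted graph has $\sigma$ terminals whose subset preservers all have $\omega(\sigma^2)$ edges, as $n\to\infty$.
\end{theorem}

Open Question 3 of \cite{Bod21} asks whether, for some $c>0$, any $\sigma=\Omega(n^{1-c})$ terminals have a preserver on $O(\sigma^2)$ edges.
Theorem \ref{thm:ulb} answers it in the negative, and we know of no earlier answer.

For completeness we also prove the quantitative part of Theorem 4 of \cite{Bod21}.
Here the saving is modest: the construction is still Bodwin's obstacle product, with an explicit paraboloid replacing a theorem on lattice polytopes.

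\begin{theorem}\label{thm:qlb}
For integers $d\ge2$ and $2\le\sigma\le n$, some $n$-node undirected unweighted graph has $\sigma$ terminals whose subset preservers all have at least
$$n^{\frac{2}{d+1}}\,\sigma^{\frac{(2d+1)(d-1)}{d(d+1)}}\,2^{-O(\sqrt{\log n})}\quad\text{edges.}$$
\end{theorem}

The gain over $\sigma^2$ in Theorem \ref{thm:ulb} grows slowly, which leaves the following.

\begin{oq}
For each $0<c<1$, is there $\delta>0$ such that $\sigma=n^{1-c}$ terminals in an undirected unweighted graph can require $\Omega(\sigma^{2+\delta})$ edges?
\end{oq}

\section{Preservers for Directed Weighted Graphs}\label{sec:dw}

This section proves Theorem \ref{thm:dw}.
Delete edges from $G$ for as long as the result remains a distance preserver, and call the final graph $H$.

\begin{definition}[Owners]
For each edge $e$ of $H$, choose one demand pair whose distance increases when $e$ is deleted from $H$, and call it the \emph{owner} of $e$.
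Let $C(v)\subseteq P$ be the set of owners of the edges entering $v$.
\end{definition}

Every shortest walk in $H$ for a demand pair uses all the edges that the pair owns.
A simple path enters $v$ at most once, so the edges entering $v$ have distinct owners.
Hence $|E(H)|=\sum_v|C(v)|$.

\begin{lemma}\label{lem:two}
For distinct nodes $u,v$ we have $|C(u)\cap C(v)|\le2$.
\end{lemma}
\begin{proof}
Fix a simple shortest $u\leadsto v$ path $Q$ in $H$, if there is one.
Let $q\in C(u)\cap C(v)$, and let $\pi$ be a simple shortest path for $q$ in $H$.
It visits both $u$ and $v$; suppose it visits $u$ first.
Replacing its $u\leadsto v$ part by $Q$ gives a shortest walk for $q$, which must still use the edge into $v$ owned by $q$.
The retained parts of $\pi$ have no edge entering $v$, so $q$ owns the last edge of $Q$.
Thus at most one pair in $C(u)\cap C(v)$ visits $u$ first.
By symmetry, at most one visits $v$ first.
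\end{proof}

By Lemma \ref{lem:two}, an ordered triple of distinct demand pairs lies in at most one set $C(v)$.
Put $x_v=\max(|C(v)|-2,0)$.
The set $C(v)$ contains at least $x_v^3$ such triples, so $\sum_v x_v^3\le p^3$.
H\"older's inequality now gives Theorem \ref{thm:dw}:
$$|E(H)|\le 2n+\sum_v x_v\le 2n+n^{2/3}\Big(\sum_v x_v^3\Big)^{1/3}\le 2n+n^{2/3}p.$$

\section{Preservers for Undirected Unweighted Graphs}

For Theorem \ref{thm:uu}, choose $H$ and the owners of its edges as in Section \ref{sec:dw}.
Write $d_s(v)=\dist_H(s,v)$, and let $E_s$ be the set of edges whose owner has the form $(s,t)$.
Orient these edges away from $s$, so that $(x,y)\in E_s$ has \emph{tail} $x$, \emph{head} $y$, and $d_s(y)=d_s(x)+1$.
Then
\begin{equation}\label{eq:parent}
\text{if $(x,y)\in E_s$, then $x$ is the only neighbor of $y$ in $H$ at distance $d_s(x)$ from $s$.}
\end{equation}
Otherwise the owner could reach $y$ through the other neighbor, and would not need $(x,y)$.

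\begin{lemma}\label{lem:match}
Some subgraph of $H$ with at least $(|E(H)|-p)/4$ edges can be partitioned into $3n$ induced matchings (some possibly empty).
\end{lemma}
\begin{proof}
Suppose $s$ is the source of $p_s\ge1$ demand pairs.
Take a breadth-first tree of $H$ from $s$, and trim it to its paths to their targets.
This tree contains $E_s$ and has at most $p_s$ leaves.
Keeping one child edge at each internal node therefore omits fewer than $p_s$ tree edges.
So after discarding at most $p$ edges in total, the remaining edges of each $E_s$ have distinct tails.

For a uniformly random $A\subseteq V$, each remaining edge has its tail in $A$ and its head outside $A$ with probability $1/4$.
Fix $A$ so that the set $F$ of such edges has size at least $(|E(H)|-p)/4$.
Split $F$ into $3n$ classes by giving $(x,y)\in F\cap E_s$ the label $(s,\,d_s(x)\bmod 3)$.

Let $(x,y),(x',y')$ be distinct edges of one class, so that $x\ne x'$.
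If $x$ were adjacent to $y'$ in $H$, then $d_s(x)-d_s(x')\in\{0,1,2\}$.
This difference is divisible by $3$, so it would be $0$, contradicting \eqref{eq:parent} for $(x',y')$.
Hence $xy'$ is not an edge, and in particular $y\ne y'$.
Symmetrically, $x'y$ is not an edge.
Finally, $x,x'\in A$ and $y,y'\notin A$, so the four nodes are distinct and neither $xx'$ nor $yy'$ is in $F$.
Each class is thus an induced matching of $(V,F)$.
\end{proof}

The $n$ largest of these matchings hold at least a third of the edges, and they remain induced in their union.
So $(|E(H)|-p)/12\le n^2/\rs(n)$, which is Theorem \ref{thm:uu}.

\section{Subset Preserver Lower Bounds}

Each graph below is a union of edge-disjoint paths, each of which is the unique shortest path between two terminals.
A subset preserver must then keep every edge.
It suffices to use \emph{at most} $n$ nodes and $\sigma$ terminals, since we can add isolated nodes and enlarge $S$.
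We write $[k]=\{0,\dots,k-1\}$.

\subsection{Weighted Graphs}

As in \cite{CE06}, we use line segments with Euclidean weights.
The arrangement is essentially the dual of the classical grid example for the Szemer\'edi--Trotter theorem.
What matters here is that its segments have few distinct endpoints.

\begin{proof}[Proof of Theorem \ref{thm:wlb}]
Let $k=\lfloor\sigma/2\rfloor$ and $m=\lfloor(n/\sigma)^{1/3}\rfloor$.
Let $X$ be the set of fractions in $[0,1]$ with denominator at most $m$, so $|X|\le2m^2$.
Counting coprime pairs gives $|X|-1\ge\frac12m^2\big(1-\sum_{g\ge2}g^{-2}\big)\ge m^2/6$.

For all $a,b\in[k]$, draw the segment from $(0,a)$ to $(1,b)$.
Its points with first coordinate in $X$ are nodes, and consecutive ones are joined by an edge weighted by its Euclidean length.
The terminals are the $2k$ endpoints.
A path between the ends of a segment that is no longer than the segment must run along it.
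No two segments are collinear, so our $k^2$ paths are edge-disjoint unique shortest paths.

A node with first coordinate $h/q$ has as its second coordinate a multiple of $1/q$ in $[0,k-1]$.
So there are at most $|X|\,km\le\sigma m^3\le n$ nodes.
The number of edges is $k^2(|X|-1)=\Omega(\sigma^2m^2)=\Omega(n^{2/3}\sigma^{4/3})$.
\end{proof}

\subsection{Unweighted Graphs}

Without weights we need another way to keep paths straight.
We borrow an idea of Fox and Loh \cite{FL12} and of Alon, Moitra, and Sudakov \cite{AMS12}, who used it for triangles and induced matchings: most pairs of points in a high-dimensional grid are at nearly the same distance.
This makes every competing path nearly straight, and a greedy coloring removes the few competitors that remain.

\begin{proof}[Proof of Theorem \ref{thm:ulb}]
A path handles $\sigma\le n^{1/3}$, so we may assume $\sigma\to\infty$.
Since $\sigma^{1+c}\le n$, it suffices to force $\ell\sigma^2/32$ edges using at most $\sigma^{1+c}$ nodes, for each fixed integer $\ell\ge2$ and all large $\sigma$.

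Let $r=\lceil(8\ell)^{2/c}\rceil$, and define $d$ by $r^{d-1}\le\sigma/2<r^d$.
The box $A=[r]^{d-1}\times\big[\lfloor\sigma/(2r^{d-1})\rfloor\big]$ lies in $[r]^d$ and has between $\sigma/4$ and $\sigma/2$ points.
For independent uniform $a,b\in A$, the quantity $\|b-a\|_2^2$ is a sum of $d$ independent variables in $[0,r^2]$, so its variance is at most $dr^4/4$.
Call $(a,b)$ \emph{typical} if $\|b-a\|_2^2$ is within $d/(2\ell)$ of its mean.
For large $\sigma$ we have $d\ge4\ell^2r^4$, so by Chebyshev's inequality at least $3/4$ of the pairs are typical.

At most $2^d\binom{2d}{d}\le8^d$ vectors $w\in\mathbb Z^d$ have $\|w\|_1\le d$.
Greedy coloring therefore gives a map $\chi:A-A\to[8^d]$ under which distinct vectors $v,v'$ of equal color satisfy $\|v-v'\|_1>d$.

For each typical pair $(a,b)$, put $v=b-a$ and take the path with nodes
$$\big(j,\ \ell a+jv,\ \chi(v)\big),\qquad j=0,\dots,\ell,$$
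omitting the color when $j=0$ or $j=\ell$.
We call $j$ the \emph{layer} and $\ell a+jv\in[\ell r]^d$ the \emph{position}.
The graph is the union of these paths.
Its terminals are the at most $2|A|\le\sigma$ nodes in layers $0$ and $\ell$.
An edge determines $v$ and then $a$, so the paths are edge-disjoint and have at least $\frac34\ell|A|^2\ge\ell\sigma^2/32$ edges in total.
For large $\sigma$, the number of nodes is at most
$$(\ell+1)(8\ell r)^d\le(\ell+1)(r\sigma)^{1+c/2}\le\sigma^{1+c}.$$

To prove uniqueness, let $(a,b)$ be typical with $v=b-a$, and consider any path of at most $\ell$ edges from $(0,\ell a)$ to $(\ell,\ell b)$.
It advances one layer per step.
Its changes of position $v_1,\dots,v_\ell$ are differences of typical pairs and sum to $\ell v$.
As these are integer vectors,
$$\sum_j\|v_j-v\|_1\le\sum_j\|v_j-v\|_2^2=\sum_j\big(\|v_j\|_2^2-\|v\|_2^2\big)\le d.$$
Hence $\|v_j-v_{j+1}\|_1\le d$ for $1\le j<\ell$.
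Both $\chi(v_j)$ and $\chi(v_{j+1})$ equal the color of the path's node in layer $j$, so $v_j=v_{j+1}$.
All steps therefore equal $v$, and the path is the one we built for $(a,b)$.
\end{proof}

The last proof uses Behrend's theorem \cite{Beh46}: there is a set $B\subseteq[m]$ of size $m\,2^{-O(\sqrt{\log m})}$ in which $b'+b''=2b$ implies $b'=b''=b$.
The use of a paraboloid to get many lattice points in convex position goes back to Arnold (see \cite{BY14}).

\begin{proof}[Proof of Theorem \ref{thm:qlb}]
Define $L$ by $n=\sigma(L\sigma^{1/d})^{(d+1)/2}$.
The claimed bound is then $\sigma^2L\,2^{-O(\sqrt{\log n})}$.
If $L<64$, a clique suffices.
If $L>\sigma^{1/d}$, then $n\ge\sigma^2L$ and a path suffices.
Otherwise let $\ell=\lfloor L/64\rfloor$ and $r=\lceil(\sigma^{1/d}/\ell)^{1/2}\rceil$, so that $\sigma^{1/d}\le\ell r^2\le4\sigma^{1/d}$.

Let $m=\lfloor\sigma/4\rfloor$ and let $B\subseteq[m]$ be Behrend's set.
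Give each $b\in B$ its own pair $(z_b,v_b)$, where
$$z_b\in[\ell r]^{d-1}\times[\ell r^2],\qquad v_b\in\big\{(u,\|u\|_2^2):u\in[r]^{d-1}\big\}.$$
There are $(\ell r^2)^d\ge\sigma$ such pairs to choose from.
The graph is the union, over $x\in[m]$ and $b\in B$, of the paths
$$s_{x-b},\ (x,0,z_b),\ (x,1,z_b+v_b),\ \dots,\ (x,\ell,z_b+\ell v_b),\ t_{x+b}.$$
The terminals are the at most $4m\le\sigma$ nodes $s_i$ and $t_i$.
Each edge determines $x$ and $b$, so there are at least $m|B|\ell\ge\sigma^2L\,2^{-O(\sqrt{\log n})}$ edges.
The third coordinates lie in $[2\ell r]^{d-1}\times[d\ell r^2]$, so the number of nodes is at most
$$\sigma+\sigma d\,2^d(\ell r)^{d+1}\le\sigma(4\ell r)^{d+1}\le\sigma(64\ell\sigma^{1/d})^{(d+1)/2}\le n.$$

The graph is layered, so a path of at most $\ell+2$ edges from $s_{x-b}$ to $t_{x+b}$ advances at every step, and its inner nodes share one first coordinate $x'$.
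Its first and last edges come from $b',b''\in B$ with $x'-b'=x-b$ and $x'+b''=x+b$.
Then $b'+b''=2b$, so $b'=b''=b$ and $x'=x$.
Its $\ell$ inner steps thus lie on the paraboloid and average to $v_b$.
By strict convexity they all equal $v_b$, so the path is unique.
\end{proof}

\end{document}
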